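# Tame class field theory for function fields by counting S-units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of class field theory for abelian extensions of a global function field of degree prime to the characteristic. We work with characters taking values in $\mathbb F_{q^d}^\times$. For a large set of places $S$, these characters are parametrized by the $S$-units of a constant field extension. Reciprocity holds because a unit of a polynomial ring is constant. The existence theorem holds because two elementary index computations give the same number.

## 1. The theorem and its history

Let $F$ be a global function field of characteristic $p$ with full constant field $k=\mathbb F_q$. Extensions are taken inside a separable closure $\Omega$. Let $\mathfrak m$ be an effective divisor with support $T$, possibly empty. Write $D_T(F)$ for the group of divisors prime to $T$, and put
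$$\mathrm{Cl}_{\mathfrak m}(F)=D_T(F)/\{\operatorname{div}g: g\in F^\times,\ g\equiv1 \bmod \mathfrak m\}.$$
For a finite extension $E/F$, define $D_T(E)$ and $\mathrm{Cl}_{\mathfrak m}(E)$ using the conorm of $\mathfrak m$. If $E/F$ is abelian and unramified outside $T$, the Artin map $\mathrm{Art}_{E/F}:D_T(F)\to\mathrm{Gal}(E/F)$ sends each place to its Frobenius automorphism.

**Theorem.** *Let $E/F$ range over the finite abelian extensions of degree prime to $p$ that are unramified outside $T$.*

**(a)** *The Artin map induces a surjection $\mathrm{Cl}_{\mathfrak m}(F)\to \mathrm{Gal}(E/F)$. Call its kernel $H_E$.*

**(b)** *The map $E\mapsto H_E$ is an inclusion-reversing bijection onto the set of subgroups of $\mathrm{Cl}_{\mathfrak m}(F)$ of finite index prime to $p$.*

**(c)** *$H_E=N_{E/F}\,\mathrm{Cl}_{\mathfrak m}(E)$.*

Every finite separable extension is unramified outside some $T$. So this is the full main theorem of Hess and Massierer [HM, §7], that every $F$ is a "base field for class field theory coprime to $q$". It includes their surjectivity and reciprocity theorems.

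### Previous proofs

The theorem goes back to F. K. Schmidt, Hasse [Ha] and Witt [Wi]; see [Roq] for the history. The proof of Artin and Tate [AT] uses idèles and cohomology, as does the proof by Neukirch's method [Yo]. The proof of Lang and Rosenlicht [Se] uses generalized Jacobians. Deligne's proof uses Picard schemes and symmetric powers [Te, Ta].

The simplest complete proof I know is that of [HM], which needs only basic function field theory. It proves reciprocity from Weil reciprocity. It proves existence in the presence of roots of unity by showing that a generalized Tate–Lichtenbaum pairing is non-degenerate. It then removes the roots of unity by descent and induction on the exponent.

### What is new

The contribution is the proof. Every integer prime to $p$ divides some $n=q^d-1$, so it suffices to treat these exponents. For such $n$ and large $S$, we count both the Galois characters and the ray class characters directly over $F$, whether or not $F$ contains the $n$-th roots of unity. Both counts equal
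$$\frac{n}{q-1}\prod_{v\in S}\bigl(q^{\gcd(d,\deg v)}-1\bigr).$$
This is Proposition 4. To my knowledge this way of proving the existence theorem is new. The table shows what it replaces.

| Step | In [HM] | Here |
|---|---|---|
| Reciprocity | Twisted Kummer computation and Weil reciprocity (§4) | A telescoping product and $k'[t]^\times=k'^\times$ |
| Existence when $\mu_n\subset F$ | Selmer groups, adjoint pairings, five lemma (§§5–6) | Proposition 4 |
| Existence in general | Descent in two cases, induction on $n$ (§7) | No further step |

The proof uses no duality theorem, Weil reciprocity, cohomology, idèles, $L$-series or Jacobians.

Several ingredients are classical, and all of them are proved below.

- The twisting argument of Lemma 1 goes back to Chebotarev and Artin, and is used in [HM, §3].
- Lemma 2 is an explicit case of Lang's isogeny [La], combined with a normal basis as in [Se, Ch. VI]. Its Frobenius formula is a form of those in [Ha] and [HM, §4].
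- Taking norms to a rational subfield is the usual route to Weil reciprocity; compare [Se, Ch. III].
- Enlarging $S$ and comparing global with local $n$-th powers comes from the Herbrand–Chevalley method [Ch, AT].

## 2. Prerequisites

Besides Galois theory, we use the following textbook facts. See [St, Chs. 1, 3, 5] for (F1)–(F5) and [Ros, Ch. 9] for the Artin map. The residue field of a place $v$ is $k_v$. We write "$g\equiv1$ on $S$" if $\operatorname{ord}_v(g-1)>0$ for all $v\in S$.

**(F1)** Weak approximation holds. In particular, each divisor class has a representative avoiding any given finite set of places.

**(F2)** There is a divisor of degree one, and the group of divisor classes of degree zero is finite. Hence $\mathrm{Cl}(F)$ is finitely generated. So is $\mathrm{Cl}_{\mathfrak m}(F)$, which maps to $\mathrm{Cl}(F)$ with finite kernel. For finite $S$, the divisors of $S$-units have finite index among the degree-zero divisors supported on $S$.

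**(F3)** Let $k'=\mathbb F_{q^d}$. The constant field extension $F'=k'\otimes_kF$ is unramified and cyclic over $F$, with generator $\varphi(a\otimes x)=a^q\otimes x$. Its Artin map is $D\mapsto\varphi^{\deg D}$. There are $d_v=\gcd(d,\deg v)$ places above $v$, permuted cyclically by $\varphi$.

**(F4)** If $t\in F$ is not a $p$-th power, the integral closure $A$ of $k[t]$ in $F$ is a Dedekind domain, free of finite rank over $k[t]$. The integral closure of $k'[t]$ in $F'$ is $k'\otimes_k A$.

**(F5)** If $p\nmid n$, $\mu_n\subset F$ and $f\in F^\times$, then $F(f^{1/n})/F$ is cyclic of degree dividing $n$. A place $v$ is unramified in it if and only if $n\mid\operatorname{ord}_vf$, and splits completely if $f\equiv1$ at $v$.

**(F6)** The Artin map is compatible with restriction to subextensions. For finite $L/F$ and $D\in D_T(L)$,
$$\mathrm{Art}_{EL/L}(D)|_E=\mathrm{Art}_{E/F}(N_{L/F}D).$$

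## 3. Surjectivity

**Lemma 1.** *If $E/F$ is finite abelian and unramified outside a finite set $T$, then $\mathrm{Art}_{E/F}:D_T(F)\to\mathrm{Gal}(E/F)$ is surjective.*

*Proof.* Suppose not. Replacing $E$ by a subfield of the fixed field of the image, we may assume that $[E:F]$ is a prime $\ell$ and that $\mathrm{Art}_{E/F}$ is trivial.

Let $K/F$ be the constant field extension of degree $\ell$. If $E=K$, put $L=F$. Otherwise $\mathrm{Gal}(EK/F)\cong(\mathbb Z/\ell)^2$, and we let $L$ be a subextension of degree $\ell$ other than $E$ and $K$. In both cases $EL=KL$ is a constant field extension of $L$ of degree $\ell$.

By (F6), $\mathrm{Art}_{EL/L}$ is trivial on $D_T(L)$. But by (F1)–(F3), $D_T(L)$ contains a divisor of degree one, and this divisor maps to a generator. This is a contradiction. ∎

## 4. Characters and S-units

Fix $d\ge1$ and put
$$n=q^d-1,\qquad k'=\mathbb F_{q^d},\qquad F'=k'\otimes F,\qquad G=\mathrm{Gal}(\Omega/F).$$
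All tensor products are over $k$. Note that $k'^\times=\mu_n$.

For a finite set $S$ of places of $F$, let $X_S$ be the group of continuous characters $G\to k'^\times$ unramified outside $S$. For $\chi\in X_S$ and $D\in D_S(F)$, write $\chi(D)$ for the value of $\chi$ on the Artin symbol of $D$. Let $S'$ be the set of places of $F'$ above $S$, and let $U'\subset F'^\times$ be the group of $S'$-units.

Call $S$ **large** if $S$ generates $\mathrm{Cl}(F)$ and $S'$ generates $\mathrm{Cl}(F')$. By (F1) and (F2), there are large sets avoiding any given finite set. Adding two disjoint large sets to $T$, one at a time, shows:
$$\text{every finite set }T\text{ equals }S_1\cap S_2\text{ for some large }S_1,S_2.\tag{1}$$

Consider the ring $R=k'\otimes\Omega$. Let $G$ act on the second factor, and define a $k'$-algebra endomorphism by
$$\tau(a\otimes x)=a\otimes x^q.$$
It commutes with $G$, and $\tau^dy=y^{q^d}$ for all $y\in R$. Expanding in a $k$-basis of $k'$ shows that the fixed rings are $R^G=F'$ and $R^\tau=k'$. For $h\in F'$ we have $\tau h=\varphi^{-1}(h)^q$, so $\tau$ preserves $U'$.

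The coordinates $(a\otimes x)_i=a^{q^i}x$, for $i\in\mathbb Z/d$, identify $R$ with $\Omega^d$. In these coordinates $(\tau y)_i=y_{i-1}^q$. We regard $F'$ as a subfield of $\Omega$ through coordinate $0$, so that $h_i=\varphi^i(h)$ for $h\in F'$.

The **Lang map** is the homomorphism
$$\wp:R^\times\to R^\times,\qquad \wp(y)=\tau y/y .$$
Its kernel is $k'^\times$. It is surjective: given $h\in R^\times$, the equations $y_i=y_{i-1}^q/h_i$ reduce to the single equation $y_0^n=\prod_{i=1}^dh_i^{q^{d-i}}$, which is solvable in $\Omega^\times$. Finally, if $h=\wp(y)$, then
$$y^n=\tau^dy/y=h\cdot\tau h\cdots\tau^{d-1}h.\tag{2}$$

For $h\in F'^\times$, choose $y$ with $\wp(y)=h$ and put
$$\chi_h(\sigma)=\sigma y/y\qquad(\sigma\in G).$$
This lies in $\ker\wp=k'^\times$, which is fixed by $G$. Hence $\chi_h$ is a continuous character, independent of $y$ and multiplicative in $h$.

**Lemma 2.** *If $S$ is large, then $h\mapsto\chi_h$ induces an isomorphism $U'/\wp(U')\cong X_S$. For $h\in U'$ and $v\notin S$,*
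$$\chi_h(v)=\det\nolimits_{k'}\bigl(\text{multiplication by }h\text{ on }k'\otimes k_v\bigr).\tag{3}$$

*Proof.* **Ramification and Frobenius.** Let $h=\wp(y)\in U'$. By (2), $f=y^n$ lies in $U'$. Let $O$ be a valuation ring of $\Omega$ above $v\notin S$, with residue field $\kappa$. Each $y_i^n=\varphi^i(f)$ is a unit of $O$. So $y$ is a unit of $k'\otimes O=O^d$, and it reduces to a unit $\bar y$ of $k'\otimes\kappa$.

Suppose that $\sigma\in G$ preserves $O$ and induces $x\mapsto x^{q^e}$ on $\kappa$. Then $\sigma$ acts on $k'\otimes\kappa$ as $\tau^e$, so
$$\chi_h(\sigma)=\tau^e\bar y/\bar y=\bar h\cdot\tau\bar h\cdots\tau^{e-1}\bar h .$$
The case $e=0$ shows that $\chi_h$ is unramified at $v$. For $e=\deg v$, the right side is the product of the conjugates of $\bar h\in k'\otimes k_v$ under $\mathrm{Gal}(k_v/k)$. This is the norm of $\bar h$ to $k'$, which proves (3).

**Kernel.** We have $\chi_h=1$ if and only if $y\in F'$. Since $y^n\in U'$, this is equivalent to $y\in U'$.

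**Surjectivity.** Let $\chi\in X_S$, let $E$ be the fixed field of its kernel, and let $x$ generate a normal basis of $E/F$. The element
$$y=\sum_{\rho\in\mathrm{Gal}(E/F)}\chi(\rho)^{-1}\otimes\rho x$$
is nonzero and satisfies $\sigma y=\chi(\sigma)y$ for all $\sigma\in G$. Thus $f=y^n$ lies in $R^G=F'$. It is nonzero because $R$ is a product of fields, so $y$ is a unit.

The $n$-th root $y_0$ of $f$ lies in $EF'$, which is unramified over $F'$ outside $S'$. So $n\mid\operatorname{ord}_wf$ for all $w\notin S'$. Since $S'$ generates $\mathrm{Cl}(F')$, there is $c\in F'^\times$ with $f/c^n\in U'$.

Put $h=\wp(y/c)$. It is fixed by $G$, so it lies in $F'$. Since $h^n=\wp(f/c^n)\in U'$, we have $h\in U'$. By construction $\chi_h=\chi$. ∎

## 5. Reciprocity

**Proposition 3.** *Let $T$ be any finite set of places and let $\chi\in X_T$. If $g\in F^\times$ and $g\equiv1$ on $T$, then $\chi(\operatorname{div}g)=1$.*

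*Proof.* Write $T=S_1\cap S_2$ as in (1). By weak approximation, choose $g_1$ with $g_1\equiv1$ on $S_1$ and $g/g_1\equiv1$ on $S_2\setminus T$. Then $g=g_1g_2$ with $g_i\equiv1$ on $S_i$. So we may assume that $T=S$ is large, and then $\chi=\chi_h$ with $h\in U'$.

We may also assume that $g$ is nonconstant and, after extracting $p$-th roots, that it is not a $p$-th power. Put $t=1/(g-1)$, and let $A$ be the integral closure of $k[t]$ in $F$.

Every place of $S$ is a pole of $t$, so $h$ is a unit of $k'\otimes A$ by (F4). Let $\Delta(t)$ be the determinant of multiplication by $h$ on this free $k'[t]$-module. It is a unit of $k'[t]$, hence a nonzero constant.

For $c\in k$, let $Z_c=\sum e_v\,v$ be the divisor of zeros of $t-c$. The $A$-module $A/(t-c)A$ has a composition series in which $k_v$ occurs $e_v$ times. Tensoring with $k'$ and using (3) gives
$$\Delta(c)=\prod_v\chi(v)^{e_v}=\chi(Z_c).$$
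Since $g=(t+1)/t$, we have $\operatorname{div}g=Z_{-1}-Z_0$. Therefore $\chi(\operatorname{div}g)=\Delta(-1)/\Delta(0)=1$. ∎

**Proof of Theorem (a).** Choose $d$ with $[E:F]\mid q^d-1$. The characters $\mathrm{Gal}(E/F)\to k'^\times$ then separate points. By Proposition 3 the Artin map factors through $\mathrm{Cl}_{\mathfrak m}(F)$, and by Lemma 1 it is surjective. ∎

Part (a) is now available for every global function field, in particular for $F'$.

## 6. The count

Put $F_S=\{g\in F^\times:g\equiv1\text{ on }S\}$ and $C_S=D_S(F)/\operatorname{div}F_S$. By Proposition 3, each $\chi\in X_S$ gives a character $D\mapsto\chi(D)$ of $C_S$.

**Proposition 4.** *If $S$ is large, the map $X_S\to\mathrm{Hom}(C_S,k'^\times)$ is bijective.*

*Proof.* The map is injective by Lemma 1. We show that both groups have order $n\Pi/(q-1)$, where
$$\Pi=\prod_{v\in S}(q^{d_v}-1).$$

**Galois characters.** By Lemma 2, $|X_S|=[U':\wp(U')]$. The map $\wp$ is trivial on $k'^\times$. On the lattice $\Lambda=\operatorname{div}U'\cong U'/k'^\times$ it acts as $M=q\varphi^{-1}-1$.

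Let $M$ act on the space $\mathbb Q^{S'}$ of rational divisors supported on $S'$. The places above $v$ form one $\varphi$-cycle of length $d_v$, which contributes $\pm(q^{d_v}-1)$ to the determinant. So $\det M=\pm\Pi$ on this space.

By (F2), $\Lambda$ spans the hyperplane of divisors of degree zero. Since $M$ multiplies degrees by $q-1$, its determinant on $\Lambda$ is $\pm\Pi/(q-1)$. In particular $M$ is injective on $\Lambda$, so $\wp(U')\cap k'^\times=1$. Hence
$$|X_S|=|k'^\times|\cdot[\Lambda:M\Lambda]=\frac{n\Pi}{q-1}.$$

**Ray class characters.** Let $s=|S|$, and let $U\cong k^\times\times\mathbb Z^{s-1}$ be the group of $S$-units of $F$. By weak approximation, taking orders and leading coefficients at the places of $S$ gives
$$Q:=F^\times/F_S\cong\prod_{v\in S}(\mathbb Z\times k_v^\times).$$
Since $q-1$ divides $n$ and $\gcd(n,q^{\deg v}-1)=q^{d_v}-1$, we have
$$|U/U^n|=(q-1)\,n^{s-1},\qquad |Q/Q^n|=n^s\,\Pi .$$

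Send $g\in F^\times$ to the part of $\operatorname{div}g$ outside $S$. This map $F^\times\to D_S(F)$ has kernel $U$, and it is onto because $S$ generates $\mathrm{Cl}(F)$. So $C_S\cong F^\times/UF_S$, and
$$C_S/nC_S\cong\operatorname{coker}\bigl(U/U^n\to Q/Q^n\bigr).$$
If $U/U^n\to Q/Q^n$ is injective, then
$$|\mathrm{Hom}(C_S,k'^\times)|=|C_S/nC_S|=\frac{n^s\,\Pi}{(q-1)\,n^{s-1}}=\frac{n\Pi}{q-1},$$
as required.

**Injectivity of $U/U^n\to Q/Q^n$.** Let $u\in U$ have the form $b^ng$ with $b\in F^\times$ and $g\in F_S$. By (F5), the extension $F'(u^{1/n})=F'(g^{1/n})$ of $F'$ is unramified outside $S'$ and completely split at $S'$. It is therefore unramified everywhere.

By Theorem (a) for $F'$ and the modulus $0$, the Artin map sends $\mathrm{Cl}(F')$ onto the Galois group of this extension. It kills the generating set $S'$, so the extension is trivial. Thus $u=z^n$ with $z\in F'$.

Every conjugate of $z$ over $F$ lies in $\mu_nz=k'^\times z$. Since $k'$ spans $F'$ over $F$, there is $a\in k'$ with $z_1=\mathrm{Tr}_{F'/F}(az)\ne0$. Then $z_1\in F\cap k'^\times z$, so $z_1^n=z^n=u$. Hence $u\in U^n$. ∎

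## 7. End of the proof

**Proof of Theorem (b).** *Existence.* Let $H\subset\mathrm{Cl}_{\mathfrak m}(F)$ have finite index prime to $p$. Choose $d$ so that the index divides $n=q^d-1$. Let $\theta$ be a character of $\mathrm{Cl}_{\mathfrak m}(F)/H$ with values in $k'^\times$.

If $g\equiv1$ on $T$, then $g^{p^e}\equiv1\bmod\mathfrak m$ for large $e$. As $k'^\times$ has no $p$-torsion, $\theta(\operatorname{div}g)=1$.

Write $T=S_1\cap S_2$ as in (1). The restriction of $\theta$ to $D_{S_i}(F)$ is a character of $C_{S_i}$. By Proposition 4 there is $\chi_i\in X_{S_i}$ with $\chi_i(v)=\theta(v)$ for all $v\notin S_i$. The characters $\chi_1$ and $\chi_2$ agree at all places outside $S_1\cup S_2$, so they are equal by Lemma 1. Call this character $\chi_\theta$. Every $v\notin T$ lies outside $S_1$ or outside $S_2$. So $\chi_\theta$ is unramified at every such $v$, and $\chi_\theta(v)=\theta(v)$.

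Let $E$ be the fixed field of $\bigcap_\theta\ker\chi_\theta$. It is finite abelian over $F$, of exponent dividing $n$, and unramified outside $T$. A class lies in $H_E$ if and only if every $\theta$ kills it. Thus $H_E=H$.

*Uniqueness and order.* If $E\subset L$, then clearly $H_L\subset H_E$. Conversely, suppose that $H_L\subset H_E$. By Lemma 1, any $\sigma\in\mathrm{Gal}(EL/L)$ equals $\mathrm{Art}_{EL/F}(D)$ for some $D\in D_T(F)$. The class of $D$ lies in $H_L\subset H_E$, so $\sigma$ fixes $E$. Hence $E\subset L$. ∎

**Proof of Theorem (c).** Put $H=N_{E/F}\mathrm{Cl}_{\mathfrak m}(E)$. By (F6), $H\subset H_E$.

Taking norms of conorms shows that $H\supset[E:F]\,\mathrm{Cl}_{\mathfrak m}(F)$. So $H$ has finite index prime to $p$, by (F2). By (b), $H=H_L$ for some $L$. For every $D\in D_T(E)$,
$$\mathrm{Art}_{LE/E}(D)|_L=\mathrm{Art}_{L/F}(N_{E/F}D)=1 .$$
Thus $\mathrm{Art}_{LE/E}$ is trivial, and Lemma 1 gives $L\subset E$. Therefore $H_E\subset H_L=H$. ∎

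**Remark.** The choice $n=q^d-1$ matters on both sides of the count. On the Galois side, it makes $\mu_n$ the kernel of the Lang map, so the number of characters is given by a determinant. On the ray class side, it ensures that an element of $F$ which becomes an $n$-th power in $F'$ is already one in $F$. This fails for general $n$: if $q\equiv3\bmod4$, then $-4=(1+i)^4$ is a fourth power in $F(\mu_4)$ but is not a square in $F$.
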